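\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\kl}[2]{\mathsf{D}\left(#1\,\middle\|\,#2\right)}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}
\title{A Short Proof of the Secrecy Capacity Formula\\
for Cost-Constrained Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sreekumar, Bunin, Goldfeld, Permuter and Shamai showed that the
secrecy-capacity of a discrete memoryless wiretap channel with an input cost
constraint is given by a formula with two auxiliary random variables, whether
weak-secrecy, strong-secrecy or semantic-security is required. This paper gives
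a short, self-contained proof of their theorem. The direct part rests on one
application of Jensen's inequality to the sum of the likelihood ratios of a
random codebook, which yields both reliability and secrecy. The cost constraint
is met by leaving one channel use idle, and a single expurgation completes the
code. The proof uses no typicality, no strong soft-covering lemma, no
cost-conditioned ensemble and no continuity of the capacity in the cost budget.
\end{abstract}

\section{Introduction}

The wiretap channel (WTC) of Wyner \cite{Wyner} is the basic model of
physical-layer security. A sender uses a noisy channel $P_{Y,Z|X}$ to deliver a
message to the observer of $Y$ while hiding it from the observer of $Z$.
Csisz\'ar and K\"orner \cite{CK78} found the largest rate at which this is
possible:
\begin{equation}
 \max_{P_{V,X}}\ I(V;Y)-I(V;Z). \label{eq:classic}
\end{equation}
Sreekumar \emph{et al.} \cite{SBGPS} discovered that for a cost-constrained (CC)
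WTC, restricting \eqref{eq:classic} to affordable inputs can give too small a
value. Their main theorem identifies the secrecy-capacity as the constrained
maximum of $I(V;Y|U)-I(V;Z|U)$. We give a simpler proof of that theorem, in its
full generality.

\subsection{Background}

The direct proof in \cite{SBGPS} uses a superposition code and a typicality
decoder with three error events. Semantic-security \cite{BTV} is obtained by
importing a doubly exponential soft-covering bound from \cite{GCP} and then
converting total variation to divergence. A deterministic code is extracted by
three expurgations of codebooks and two of messages. The analysis needs an input
distribution whose cost is strictly below the budget, so it also relies on
continuity of the capacity formula.

Another route is to time-share the codes of Han, Endo and Sasaki \cite{HES}. The
reading of $U$ as a time-sharing variable appears in \cite{SBGPS}, and Hayashi
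and Chen \cite{HC} describe the theorem as time-sharing added to \cite{HES}. The
analysis in \cite{HES}, which treats a per-codeword constraint, combines
Gallager's bound \cite{Gallager} with a separate resolvability bound. It
restricts the ensemble to affordable inputs, and recovers single-letter
exponents by tilting. Constant-composition codes are used instead in \cite{HC},
for the more general two-way WTC.

The closest antecedent of our argument is the resolvability proof of Hou and
Kramer \cite[Sec.~III-A]{HK}, from which we take the Jensen step. The resulting
exponential bound on divergence is also known: see \cite[Sec.~III]{HES}, where
it is credited to \cite{HV,Hayashi}. Jensen's inequality is applied to the
posterior of the transmitted codeword in \cite{YAG}, and to fidelity in
\cite{Yassaee}. Li and Anantharam \cite{LA} derive both decoding bounds and total
variation secrecy bounds from one tool, the Poisson matching lemma. Our ensemble
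is the usual random wiretap code with coded time-sharing \cite{EK}. Our converse
is that of Csisz\'ar and K\"orner \cite[Ch.~17]{CKbook}, written as a
telescoping sum in the manner of \cite{Kramer}.

\subsection{Contributions}

The individual inequalities used below are thus familiar. Our contribution is to
show that two observations make the remaining machinery unnecessary.

First, the estimate that proves secrecy also proves reliability. Let $S$ be the
sum of the likelihood ratios of $N$ random codewords, and let $\Lambda$ be the
ratio of the transmitted one. Jensen's inequality gives
$\EE\log S\leq\EE\log(\Lambda+N)$. Subtracting $\log N$ bounds the divergence of
the channel output from its target. Subtracting $\EE\log\Lambda$ instead bounds
the equivocation of the transmitted index. One short lemma therefore replaces
both the packing and the soft-covering analyses.

Second, the random coding argument need not be adapted to the cost constraint.
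We code over $n$ channel uses and send a cheapest symbol in one more. By
Markov's inequality, a message is then affordable with probability at least
$1/(n+1)$, which exceeds the exponentially small probability that it is
unreliable or insecure. A single expurgation therefore enforces all three
requirements for every remaining message. This works even if the input
distribution exhausts the budget, and even at the smallest feasible budget.

Apart from elementary properties of information measures, the proof of the
theorem uses only the inequalities of Jensen, Markov and Fano.

\subsection{Organization}

Section~\ref{sec:setup} fixes the notation and the model.
Section~\ref{sec:results} states the theorem and two complements. The entire
proof of the theorem is in Section~\ref{sec:mainproof}. The complements, on
which it does not depend, are proved in Section~\ref{sec:corproof} and the
Appendix. Section~\ref{sec:conclusion} concludes.

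\section{Preliminaries and Problem Setup}\label{sec:setup}

\subsection{Notation}

All alphabets are finite and logarithms are natural, so rates are in nats. For
$a\geq1$, let $[1:a]:=\{1,\dots,\lfloor a\rfloor\}$. Boldface letters denote
sequences of length $n$. We write $x_i^j:=(x_i,\dots,x_j)$, which is empty if
$i>j$, and $x^j:=x_1^j$. The $n$-fold product of a probability mass function
(PMF) or kernel $P$ is $P^{\otimes n}$, and $\mathsf{D}$ is the Kullback--Leibler
divergence. A sequence is \emph{exponentially small} if, for some $\gamma>0$, it
is at most $e^{-\gamma n}$ for all large $n$.

\subsection{Problem Setup}

The model is that of \cite{SBGPS}. A CC WTC consists of a memoryless channel
$P_{Y,Z|X}$ from $\mathcal X$ to $\mathcal Y\times\mathcal Z$, a cost function
$\sC:\mathcal X\to[0,\infty)$, and a budget
$b\geq\mathsf c_{\min}:=\min_x\sC(x)$.

\begin{definition}[\textbf{Code}]
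An $(n,R)$-code has the message set $\mathcal M_n=[1:e^{nR}]$, a decoder
$g_n:\mathcal Y^n\to\mathcal M_n$, and a stochastic encoder $f_n(\mathbf x|m)$
that obeys
\begin{equation}
 \sum_{\mathbf x}f_n(\mathbf x|m)\sum_{i=1}^n\sC(x_i)\leq nb
 \qquad\text{for every }m\in\mathcal M_n. \label{eq:cost}
\end{equation}
\end{definition}

\begin{definition}[\textbf{Error probability and security metrics}]
The maximal error probability of a code is
$\max_m\PP(g_n(\mathbf Y)\neq m\,|\,M=m)$. Its strong-secrecy metric
$\ell_{\mathsf{str}}$ is $I(M;\mathbf Z)$ for a uniform message $M$. Its
weak-secrecy metric is $\ell_{\mathsf{weak}}:=\ell_{\mathsf{str}}/n$, and its
semantic-security metric is $\ell_{\mathsf{sem}}:=\max_{P_M}I(M;\mathbf Z)$.
\end{definition}

\begin{definition}[\textbf{Secrecy-capacity}]
A rate $R\geq0$ is achievable under a given metric if, for every $\epsilon>0$
and all large $n$, some $(n,R)$-code has both that metric and its maximal error
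probability at most $\epsilon$. The suprema of the achievable rates are denoted
by $C_{\mathsf{weak}}(b)$, $C_{\mathsf{str}}(b)$ and $C_{\mathsf{sem}}(b)$.
\end{definition}

\section{Main Results}\label{sec:results}

Let $\mathcal H(b)$ be the collection of PMFs $P_{U,V,X}=P_{U,V}P_{X|V}$, over
arbitrary finite alphabets $\mathcal U$ and $\mathcal V$, for which
$\EE[\sC(X)]\leq b$. With information quantities evaluated under
$P_{U,V,X}P_{Y,Z|X}$, define
\begin{equation}
 \bar C(b):=\sup_{P_{U,V,X}\in\mathcal H(b)}I(V;Y|U)-I(V;Z|U). \label{eq:formula}
\end{equation}

\begin{theorem}[\textbf{Secrecy-capacity} {\cite[Theorem 1]{SBGPS}}]
\label{thm:main}
For every CC WTC and every $b\geq\mathsf c_{\min}$,
\[
 C_{\mathsf{sem}}(b)=C_{\mathsf{str}}(b)=C_{\mathsf{weak}}(b)=\bar C(b).
\]
\end{theorem}

Our proof also shows that, at every rate below $\bar C(b)$, the maximal error
probability and $\ell_{\mathsf{sem}}$ can be made exponentially small.

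A remark in \cite{SBGPS} outlines the following extension, by way of a
soft-covering lemma for constant-composition superposition codes. We obtain it
without changing the ensemble.

\begin{cor}[\textbf{Per-codeword cost}]\label{cor:codeword}
Theorem~\ref{thm:main} remains true if \eqref{eq:cost} is replaced by the
requirement that $\sum_i\sC(x_i)\leq nb$ whenever $f_n(\mathbf x|m)>0$.
\end{cor}

The next lemma, a variant of \cite[Lemma 1]{SBGPS}, confirms that
\eqref{eq:formula} is a finite-dimensional maximization. No other proof in this
paper uses it.

\begin{lemma}[\textbf{Alphabet sizes}]\label{lem:card}
The supremum in \eqref{eq:formula} is attained with $|\mathcal U|\leq2$ and
$|\mathcal V|\leq2|\mathcal X|$.
\end{lemma}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Since $\ell_{\mathsf{weak}}\leq\ell_{\mathsf{str}}\leq\ell_{\mathsf{sem}}$, it
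suffices to prove $C_{\mathsf{weak}}(b)\leq\bar C(b)\leq C_{\mathsf{sem}}(b)$.

\medskip
\subsubsection{\underline{Converse}}
Take an $(n,R)$-code whose maximal error probability and $\ell_{\mathsf{weak}}$
are at most $\epsilon$. Let $M$ be uniform and put
$W_i:=(Y^{i-1},Z_{i+1}^n)$. Then
\begin{align*}
 (1-\epsilon)\log|\mathcal M_n|-\log2-n\epsilon
 &\stackrel{(a)}{\leq}I(M;\mathbf Y)-I(M;\mathbf Z)\\
 &\stackrel{(b)}{=}\sum_{i=1}^n
   \big[I(M;Y^i,Z_{i+1}^n)-I(M;Y^{i-1},Z_i^n)\big]\\
 &\stackrel{(c)}{=}\sum_{i=1}^n\big[I(M;Y_i|W_i)-I(M;Z_i|W_i)\big],
\end{align*}
where (a) combines Fano's inequality with the secrecy assumption, (b) is a
telescoping sum, and (c) cancels $I(M;W_i)$ by the chain rule.

Let $Q$ be uniform on $[1:n]$ and independent of everything else. Set
$U:=(Q,W_Q)$, $V:=(M,U)$ and $(X,Y,Z):=(X_Q,Y_Q,Z_Q)$. As $U$ is a function of
$V$ and the channel is memoryless, the joint PMF is
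$P_{U,V}P_{X|V}P_{Y,Z|X}$. Also $\EE[\sC(X)]\leq b$ by \eqref{eq:cost}. The last
sum therefore equals $n[I(V;Y|U)-I(V;Z|U)]\leq n\bar C(b)$. Dividing by $n$ and
letting $n\to\infty$ and then $\epsilon\to0$ gives $R\leq\bar C(b)$ for every
achievable $R$.

\medskip
\subsubsection{\underline{Achievability}}
Subtracting $\mathsf c_{\min}$ from both $\sC$ and $b$ changes neither the codes
nor $\mathcal H(b)$. We may thus assume that some \emph{idle} symbol $x_0$ has
$\sC(x_0)=0$. Rate zero is achieved by sending only $x_0$. Now fix
$P_{U,V,X}\in\mathcal H(b)$ and $0<R<I(V;Y|U)-I(V;Z|U)$. We construct an
$(n+1,R)$-code for every large $n$.

A \emph{random codebook of size $N$} is a tuple
$\BB=(\mathbf U,\mathbf V_1,\dots,\mathbf V_N)$ in which
$\mathbf U\sim P_U^{\otimes n}$ and, given $\mathbf U$, the $\mathbf V_k$ are
independent with law $P_{V|U}^{\otimes n}(\cdot|\mathbf U)$. The following lemma
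will be applied with $T=Y$ and with $T=Z$.

\begin{lemma}[\textbf{Two-sided codebook estimate}]\label{lem:key}
Let $P_{U,V,T}=P_{U,V}P_{T|V}$, and let $\BB$ be a random codebook of size $N$,
where $\frac1n\log N\to r$. Let $K$ be uniform on $[1:N]$ and independent of
$\BB$, and let $\mathbf T$ be the output of $P_{T|V}^{\otimes n}$ on input
$\mathbf V_K$.
\begin{enumerate}
\item[(i)] If $r<I(V;T|U)$, then $H(K|\BB,\mathbf T)$ is exponentially small.
\item[(ii)] If $r>I(V;T|U)$, then
$\EE\,\kl{P_{\mathbf T|\BB}}{P_{T|U}^{\otimes n}(\cdot|\mathbf U)}$ is
exponentially small.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
 \Lambda_k:=\frac{P_{T|V}^{\otimes n}(\mathbf T|\mathbf V_k)}
                 {P_{T|U}^{\otimes n}(\mathbf T|\mathbf U)},
 \qquad S:=\sum_{k=1}^N\Lambda_k .
\]
The denominator and $\Lambda_K$ are almost surely positive. Given
$(K,\mathbf U,\mathbf V_K,\mathbf T)$, each $\mathbf V_k$ with $k\neq K$ still
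has law $P_{V|U}^{\otimes n}(\cdot|\mathbf U)$, so $\Lambda_k$ has conditional
mean $1$. By Jensen's inequality,
\begin{equation}
 \EE\log S\leq\EE\log(\Lambda_K+N). \label{eq:jensen}
\end{equation}
Given $(\BB,\mathbf T)$, index $k$ has posterior probability $\Lambda_k/S$. The
ratio of $P_{\mathbf T|\BB}$ to $P_{T|U}^{\otimes n}(\cdot|\mathbf U)$ at
$\mathbf T$ is $S/N$. Hence \eqref{eq:jensen} gives both
\begin{align*}
 H(K|\BB,\mathbf T)
 &=\EE\log\frac{S}{\Lambda_K}\leq\EE\log\Big(1+\frac{N}{\Lambda_K}\Big),\\
 \EE\,\kl{P_{\mathbf T|\BB}}{P_{T|U}^{\otimes n}(\cdot|\mathbf U)}
 &=\EE\log\frac{S}{N}\leq\EE\log\Big(1+\frac{\Lambda_K}{N}\Big).
\end{align*}
For $0<s\leq1$ and $x\geq0$ we have $s\log(1+x)\leq\log(1+x^s)\leq x^s$.
Moreover, $\log\Lambda_K$ is a sum of $n$ independent copies of the finitely
valued variable $\imath:=\log\big(P_{T|V}(T|V)/P_{T|U}(T|U)\big)$, whose mean is
$I(V;T|U)$. Taking the sign $-$ in case (i) and $+$ in case (ii), the quantity
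in question is thus at most
\[
 \frac1s\,\EE\big[(\Lambda_K/N)^{\pm s}\big]
 =\frac1s\Big(\EE\big[e^{\pm s(\imath-r)}\big]+o(1)\Big)^n .
\]
The function $s\mapsto\EE[e^{\pm s(\imath-r)}]$ equals $1$ at $s=0$, where its
derivative is $\pm(I(V;T|U)-r)<0$. It is therefore less than $1$ for some fixed
$s\in(0,1]$.
\end{proof}

\textbf{Codebook, encoder and decoder:} Choose $R_1>R$ and $R_2>I(V;Z|U)$ with
$R_1+R_2<I(V;Y|U)$, and let $N_1:=\lceil e^{nR_1}\rceil$ and
$N_2:=\lceil e^{nR_2}\rceil$. Draw a random codebook $\BB$ of size $N_1N_2$,
indexed by $(m,j)\in[1:N_1]\times[1:N_2]$. To send $m$, the encoder picks $j$
uniformly and transmits
$\mathbf X\sim P_{X|V}^{\otimes n}(\cdot|\mathbf V_{m,j})$. Let $K=(M,J)$ be
uniform and independent of $\BB$. The decoder finds a most probable value of $K$
given $(\BB,\mathbf Y)$ and outputs its first coordinate $\hat M$.

\textbf{Cost, error and security analysis:} Attach to each message three
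nonnegative functions of $\BB$:
\begin{align*}
 \kappa_m&:=\EE\Big[\sum_{i=1}^n\sC(X_i)\,\Big|\,M=m,\BB\Big],\\
 e_m&:=\PP\big(\hat M\neq m\,\big|\,M=m,\BB\big),\\
 d_m&:=\kl{P_{\mathbf Z|M=m,\BB}}{P_{Z|U}^{\otimes n}(\cdot|\mathbf U)}.
\end{align*}
Averaged over $\BB$, the input has law $P_X^{\otimes n}$, so
$\EE[\kappa_M]\leq nb$. A PMF whose largest mass is $p$ has entropy at least
$-\log p\geq1-p$. Applied to the posterior of $K$, this gives
$\EE[e_M]\leq H(K|\BB,\mathbf Y)$, which is exponentially small by
Lemma~\ref{lem:key}(i). For each $m$, the tuple
$(\mathbf U,\mathbf V_{m,1},\dots,\mathbf V_{m,N_2})$ is a random codebook of
size $N_2$. Thus $\EE[d_m]$ does not depend on $m$ and is exponentially small by
Lemma~\ref{lem:key}(ii). Altogether, for some $\gamma>0$ and all large $n$,
\[
 \EE[\kappa_M]\leq nb,\qquad \EE[e_M+d_M]\leq e^{-2\gamma n}.
\]

\textbf{Expurgation:} Call $m$ \emph{good} if $\kappa_m\leq(n+1)b$ and
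$e_m+d_m\leq e^{-\gamma n}$. Markov's inequality yields
\[
 \PP(M\text{ is not good})\leq\frac{n}{n+1}+e^{-\gamma n}.
\]
This includes the case $b=0$, in which $\kappa_M=0$ almost surely. Some
realization of $\BB$ therefore has at least
$N_1\big(\frac1{n+1}-e^{-\gamma n}\big)$ good messages, and this number exceeds
$e^{(n+1)R}$ for large $n$.

Fix that realization, with $\mathbf U=\mathbf u$. Keep
$\lfloor e^{(n+1)R}\rfloor$ good messages and append $x_0$ to every
transmission. The decoder ignores the last output and acts as before, except
that it replaces a discarded message by an arbitrary retained one. Each message
now has expected total cost at most $(n+1)b$ and error probability at most
$e^{-\gamma n}$. Finally, $Z_{n+1}$ is independent of $(M,\mathbf Z)$. Hence, in
this fixed code and for \emph{every} PMF $P_M$ on the retained messages,
\begin{equation}
 I(M;Z^{n+1})=I(M;\mathbf Z)
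 =\sum_mP_M(m)\,d_m-\kl{P_{\mathbf Z}}{P_{Z|U}^{\otimes n}(\cdot|\mathbf u)}
 \leq e^{-\gamma n}. \label{eq:leak}
\end{equation}
So $R$ is achievable with semantic-security, and Theorem~\ref{thm:main} is
proved. \hfill$\blacksquare$

\begin{remark}[\textbf{Role of $U$}]
All codewords share one sequence $\mathbf u$, which is known to every party. No
inner layer is randomized or decoded. This is consistent with
\cite[Proposition 1]{SBGPS}, which shows that $U$ cannot be removed from the
formula.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:codeword}}\label{sec:corproof}

The new constraint implies \eqref{eq:cost}, so the converse stands. For
achievability, keep the setting above and pick $\delta>0$ with
$(1+\delta)R<R_1$. Given a blocklength $n'$, use the same random code on
$n:=\lfloor n'/(1+\delta)\rfloor$ positions and send $x_0$ on the others. Let
\[
 q_m:=\PP\Big(\sum_{i=1}^n\sC(X_i)>n'b\,\Big|\,M=m,\BB\Big).
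\]
Since $\mathbf X\sim P_X^{\otimes n}$ and $n'\geq(1+\delta)n$, the mean
$\EE[q_M]$ is exponentially small by the Chernoff bound if $b>0$, and is zero if
$b=0$. Thus $\eta:=2\,\EE[e_M+d_M+q_M]$ is exponentially small. By Markov's
inequality, some codebook has at least $N_1/2$ messages with
$e_m+d_m+q_m\leq\eta$. For large $n'$ we can keep $\lfloor e^{n'R}\rfloor$ of
them.

Modify the encoder so that it sends only idle symbols whenever the word it drew
costs more than $n'b$. The per-codeword constraint now holds. Couple the two
systems so that their outputs agree unless this replacement occurs. The error
probability of message $m$ is then at most $e_m+q_m\leq\eta$. For any $P_M$, the
eavesdropper's new observation $\mathbf Z'$ on the first $n$ positions differs
from $\mathbf Z$ with probability at most $\eta$. Once $\eta\leq1/2$, the
identity in \eqref{eq:leak} and Fano's inequality give
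\[
 I(M;\mathbf Z')\leq I(M;\mathbf Z)+H(\mathbf Z'|\mathbf Z)
 \leq\eta+h(\eta)+n\eta\log|\mathcal Z|,
\]
where $h$ is the binary entropy function. This bound is independent of $P_M$ and
tends to zero. The outputs at the remaining positions are independent of
$(M,\mathbf Z')$. \hfill$\blacksquare$

\section{Concluding Remarks}\label{sec:conclusion}

The secrecy-capacity of the CC WTC follows from a telescoping sum, the estimate
\eqref{eq:jensen}, and one expurgation. One estimate can serve both receivers
because the two quantities in Lemma~\ref{lem:key} differ by a known constant:
\[
 H(K|\BB,\mathbf T)
 -\EE\,\kl{P_{\mathbf T|\BB}}{P_{T|U}^{\otimes n}(\cdot|\mathbf U)}
 =\log N-nI(V;T|U).
\]
Both are nonnegative, and the lemma says that, away from the threshold rate, the
smaller one is nearly zero. A wiretap code places the whole codebook below the
receiver's threshold and the codewords of each message above the eavesdropper's.
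We have not tried to optimize the exponents, which are studied in
\cite{HES,HC}.

\appendix[Proof of Lemma~\ref{lem:card}]

This is the standard support reduction. Take $P_{U,V,X}\in\mathcal H(b)$ and
keep $P_{X|V}$ fixed. Let $\phi(p)$ be the value of $H(Y)-H(Z)$ when $X\sim p$.
For each $u$ of positive probability,
\[
 I(V;Y|U=u)-I(V;Z|U=u)
 =\phi(P_{X|U=u})-\sum_vP_{V|U}(v|u)\,\phi(P_{X|V=v}).
\]
Holding $P_{X|U=u}$ fixed confines the nonnegative weights $P_{V|U}(\cdot|u)$ to
a polytope defined by $|\mathcal X|$ linear equations, which also force them to
sum to one. The right side is affine on this polytope, so it is maximized at a
vertex, where at most $|\mathcal X|$ weights are nonzero. Move to such a vertex
for each $u$. The cost does not change.

Next vary $P_U$, preserving its total mass and $\EE[\sC(X)]$. These are two
linear equations and the objective is linear in $P_U$, so some maximizer has at
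most two atoms. At most $2|\mathcal X|$ values of $V$ remain in use. For
alphabets of these sizes the feasible pairs $(P_{U,V},P_{X|V})$ form a compact
set on which the objective is continuous, so the supremum is attained.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54,
no.~8, pp. 1355--1387, 1975.

\bibitem{CK78}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,''
\emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp. 339--348, 1978.

\bibitem{SBGPS}
S.~Sreekumar, A.~Bunin, Z.~Goldfeld, H.~H. Permuter, and S.~Shamai, ``The
secrecy capacity of cost-constrained wiretap channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~67, no.~3, 2021. arXiv:2004.04330.

\bibitem{BTV}
M.~Bellare, S.~Tessaro, and A.~Vardy, ``Semantic security for the wiretap
channel,'' in \emph{Proc. CRYPTO}, 2012.

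\bibitem{GCP}
Z.~Goldfeld, P.~Cuff, and H.~H. Permuter, ``Wiretap channels with random states
non-causally available at the encoder,'' \emph{IEEE Trans. Inf. Theory},
vol.~66, no.~3, pp. 1497--1519, 2020.

\bibitem{HES}
T.~S. Han, H.~Endo, and M.~Sasaki, ``Reliability and secrecy functions of the
wiretap channel under cost constraint,'' \emph{IEEE Trans. Inf. Theory},
vol.~60, no.~11, pp. 6819--6843, 2014. arXiv:1307.0608.

\bibitem{HC}
M.~Hayashi and Y.~Chen, ``Non-adaptive coding for two-way wiretap channel with
or without cost constraints,'' arXiv:2310.13881, 2023.

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley,
1968.

\bibitem{HK}
J.~Hou and G.~Kramer, ``Informational divergence approximations to product
distributions,'' arXiv:1302.0215, 2013.

\bibitem{HV}
T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,''
\emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp. 752--772, 1993.

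\bibitem{Hayashi}
M.~Hayashi, ``Exponential decreasing rate of leaked information in universal
random privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6,
pp. 3989--4001, 2011.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot
achievability results in network information theory,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2013.

\bibitem{Yassaee}
M.~H. Yassaee, ``One-shot achievability via fidelity,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2015.

\bibitem{LA}
C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via
the Poisson matching lemma,'' arXiv:1812.03616, 2018.

\bibitem{EK}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ.
Press, 2011.

\bibitem{CKbook}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd~ed. Cambridge Univ. Press, 2011.

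\bibitem{Kramer}
G.~Kramer, ``Teaching IT: An identity for the Gelfand--Pinsker converse,''
\emph{IEEE Inf. Theory Soc. Newsletter}, vol.~61, no.~4, 2011.

\end{thebibliography}
\end{document}
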